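\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\hn}{\hat n}
\newcommand{\hx}{\hat x}
\newcommand{\pro}{\partial}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Exact and absolutely stable monopole-antimonopole solutions\\
with half-integer Hopf charge in $CP^1$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form a regular helical monopole-antimonopole solution without localized magnetic charges in a $CP^1$ model with a potential term. It has Hopf charge $1/2$ and fluxes $\pm4\pi$ through the two half-spheres at infinity. We prove that this solution and its mirror image are the only absolute minima of the energy, with no symmetry imposed on the competing fields. The same configuration saturates a Bogomolny bound in a Poincar\'e invariant model containing the phase of the $CP^1$ doublet, where half-integer Hopf charges are topologically protected. We also show that solutions of the type found earlier numerically are unstable, and that such long range fields are excluded in Skyrme-Faddeev models with a potential and in the electroweak theory.
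\end{abstract}
\maketitle

\section{Introduction}

The dual superconductor picture of confinement \cite{dual} motivates the search for regular classical fields which behave like monopoles. In restricted quantum chromodynamics (QCD) \cite{cho} the magnetic field is built from a $CP^1$ field $\hn$, and a regular $\hn$ carries no magnetic charge. Zou, Pak and Zhang \cite{ZPZ} observed that it can still look like a monopole from one half-space and like an antimonopole from the other. Their main example is a helical configuration with half-sphere fluxes of magnitude $4\pi$ and Hopf charge $1/2$, which they studied with trial functions. The solution they computed numerically is a simpler one, with half the flux and no helicity. It requires a potential which depends on the direction in space, and its stability was not examined. They conjectured that similar solutions exist in effective theories of QCD and in the electroweak model. Later work in this direction \cite{PZZ,BPZZ} dealt with fields whose flux is screened at large distance.

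Exact or provably minimal Hopf solitons are known in other settings. Exact solutions with a potential have been found on $S^3$ \cite{adam}, and the Hopf map has recently been proved to minimize the Faddeev-Skyrme energy there \cite{GLZ}. In flat space one has energy bounds \cite{harland} and exact self-dual solitons of integer charge \cite{FS}. Fractional charges occur in Faber's model \cite{faber} and in the BPS Skyrme model \cite{half}. To our knowledge, the helical configuration of \cite{ZPZ} has not been shown to solve the equations of any $CP^1$ model.

In this Letter we realize it as an exact solution and prove its stability in the strongest static sense: it is an absolute minimum of the energy. We do this first in a model of the kind used in \cite{ZPZ}, with a different potential, and then in a model with no explicit coordinate dependence. Both Lagrangians are constructed for this purpose and are not derived from QCD.

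Section II describes the configuration. Section III contains the main result, a sharp energy bound with a classification of the minima. The Poincar\'e invariant model is treated in Section IV. In Section V we show that the conjecture of \cite{ZPZ} fails in the standard models.

\section{Regular monopole-antimonopole configuration in closed form}

Let $\hn$ be a unit vector field with polar angles $(\Theta,\Phi)$, and put $\psi=1-\hn_3$. The field strength and the magnetic field are
\begin{equation}
H_{\mu\nu}=\hn\cdot(\pro_\mu\hn\times\pro_\nu\hn),\qquad
\vec B=\nabla\psi\times\nabla\Phi ,
\end{equation}
where $B_i=\frac12\epsilon_{ijk}H_{jk}$. For every smooth $\hn$ one has
\begin{equation}
\nabla\cdot\vec B=0,\qquad (\vec B\cdot\nabla)\hn=0. \label{ident}
\end{equation}
We use spherical coordinates $(r,\theta,\varphi)$, cylindrical coordinates $(\rho,\varphi,z)$ and $\hx=\vec x/r$, and we identify the internal axes with the spatial ones. The ansatz of \cite{ZPZ} with winding numbers $(1,2)$ is
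\begin{equation}
u\equiv\frac{\hn_1+i\hn_2}{1-\hn_3}
=e^{i\varphi}\Big(f\cot\theta+\frac{iQ}{\sin\theta}\Big). \label{ansatz}
\end{equation}
The choice $f=1$, $Q=\pm a/r$, where $a>0$ is a length, gives $u=(z\pm ia)/(x-iy)$, that is,
\begin{equation}
\hn_\pm=\vec e_3+\frac{2\rho}{a^2+r^2}
\big(z\,\vec e_\rho\pm a\,\vec e_\varphi-\rho\,\vec e_3\big). \label{sol}
\end{equation}
These two fields are real analytic in the whole space and are mirror images of each other.

For an arbitrary $\hn$ we define
\begin{equation}
\vec w=\tfrac12(\hn+\vec e_3),\qquad w^2=\tfrac12(1+\hn_3).
\end{equation}
For $\hn_\pm$ one has $\psi=2\rho^2/(a^2+r^2)$ and $\Phi=\varphi\pm[\pi/2-\arctan(z/a)]$, and therefore
\begin{equation}
\vec B=\frac{4\vec w}{a^2+r^2},\quad
w^2=\frac{a^2+z^2}{a^2+r^2},\quad \vec w\cdot\vec x=z. \label{onshell}
\end{equation}
Since $\vec w$ is constant along the field lines, the lines are straight. They form the well known fibration of space by skew lines, the central projection of the Hopf fibration \cite{OT}. At infinity
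\begin{equation}
\hn_\pm\to\hn_\infty=2\cos\theta\,\hx-\vec e_3,\qquad
r^2\vec B\to4\cos\theta\,\hx . \label{tail}
\end{equation}
The map $\hn_\infty$ has $\Theta=2\theta$ on the upper half-sphere, and each half-sphere covers the target once. The fluxes through the upper and lower half-spheres are $+4\pi$ and $-4\pi$, and the azimuthal flux through a half-plane is $\pm2\pi$.

The dual potential $\vec C=2(\rho\,\vec e_\varphi\pm a\,\vec e_3)/(a^2+r^2)$ satisfies $\nabla\times\vec C=\vec B$ and $\vec C\cdot\vec B=\pm8a/(a^2+r^2)^2$. In this gauge
\begin{equation}
Q_H=\frac1{16\pi^2}\int d^3x\,\vec C\cdot\vec B=\pm\frac12 . \label{hopf}
\end{equation}
Up to orientation, these are the asymptotic field, the fluxes and the Hopf charge of the helical configuration of \cite{ZPZ}. From (\ref{onshell}) one also finds
\begin{equation}
\int d^3x\,B^2=\frac{8\pi^2}{a}. \label{B2}
\end{equation}

\section{Absolute minimum of energy in $CP^1$ model with a potential term}

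We introduce the notation
\begin{equation}
c=\cos\theta,\quad h=\vec w\cdot\hx,\quad P=w^2-\tfrac13(4hc-c^2),
\end{equation}
and take, with an arbitrary constant $\kappa>0$,
\begin{align}
{\cal L}&=-\tfrac14H_{\mu\nu}^2-V(\hn,\hx),\nn\\
V&=\frac1{a^4}\Big[\frac{8|P|^3}{(1-h^2)^2}+\kappa(h-c)^2\Big]. \label{model}
\end{align}
As in \cite{ZPZ}, the potential depends on $\hn$ and on the direction $\hx$, but not on $r$. It is also invariant under the reflection $y\to-y$, $\hn_2\to-\hn_2$. Thus it prescribes neither a radial profile nor a handedness.

The denominator in (\ref{model}) causes no singularity. Indeed, $P=(w^2-h^2)+(h-c)(h-c/3)$, where $h^2\le w^2\le1$ and $|h|+|h-c|=\max(|\hn\cdot\hx|,|c|)\le1$. Hence $|P|\le\frac73(1-h^2)$, so $V$ is continuous and has a bounded gradient in $\hn$. Off the $Z$-axis it is twice continuously differentiable in $\hn$. It vanishes only if $h=c$ and $w^2=h^2$, i.e., only for $\hn=\hn_\infty(\hx)$.

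Our main result is the following.

\medskip
\noindent{\it Let $\hn$ be any smooth field of finite energy such that $\hn(r\hx)$ converges uniformly in $\hx$ as $r\to\infty$. Then
\begin{equation}
E=\int d^3x\,\big(\tfrac12B^2+V\big)\ \ge\ \frac{16\pi^2}{3a}, \label{main}
\end{equation}
and equality holds if and only if $\hn=\hn_+$ or $\hn=\hn_-$.}
\medskip

The proof is by calibration \cite{HL}: we bound the energy density from below by a total divergence plus a fixed function. The method has recently been applied to planar magnetic skyrmions \cite{cal}. We set $a=1$ and $R=1+r^2$. Finiteness of the energy forces the limit of $\hn$ to be $\hn_\infty$.

Define a function of the independent variables $\hn$ and $\vec x$, and its gradient at fixed $\hn$,
\begin{equation}
S=4w^2\arctan(\vec w\cdot\vec x),\qquad
\vec b=\frac{\pro S}{\pro\vec x}=\frac{4w^2\vec w}{1+r^2h^2}.
\end{equation}
By (\ref{onshell}), $\vec B=\vec b$ for the fields $\hn_\pm$.

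The first step is an algebraic inequality. Put $A=(h^4c^2)^{1/3}$. The inequality of arithmetic and geometric means gives $3A+c^2\ge4|hc|$, so that $w^2\le A+|P|$. Now let $X=h^2R$ and $Y=1-h^2$, for which $X+Y=1+r^2h^2$. H\"older's inequality yields
\begin{align}
A+|P|&=\Big(\frac{c^2}{R^2}\Big)^{1/3}X^{2/3}
+\Big(\frac{|P|^3}{Y^2}\Big)^{1/3}Y^{2/3}\nn\\
&\le\Big(\frac{c^2}{R^2}+\frac{|P|^3}{Y^2}\Big)^{1/3}(X+Y)^{2/3}. \label{holder}
\end{align}
We cube this relation and use $\frac12b^2=8w^6/(X+Y)^2$. The result, valid for all $\hn$ and $\vec x\ne0$, is
\begin{equation}
\Delta\equiv V+\frac{8c^2}{R^2}-\frac12b^2\ \ge\ \kappa(h-c)^2\ \ge0 . \label{Delta}
\end{equation}

Next, let $\eta(w^2)$ be a smooth function with $0\le\eta\le1$ which vanishes for $w^2<\delta$, where $\delta>0$. The identities (\ref{ident}) imply $\eta\vec B\cdot\vec b=\nabla\cdot(\eta S\vec B)$. Since $\frac12B^2+\frac12b^2\ge\eta\vec B\cdot\vec b$, we obtain
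\begin{equation}
\tfrac12B^2+V\ \ge\ \nabla\cdot(\eta S\vec B)-\frac{8c^2}{R^2}+\Delta . \label{point}
\end{equation}
The second term on the right does not depend on the field, and $\int d^3x\,8c^2/R^2=8\pi^2/3$.

It remains to find the flux of $\eta S\vec B$ through a large sphere $r=L$. On this sphere $h$ is uniformly close to $c$, and $w^2$ to $c^2$. Therefore $\eta$ vanishes near the equator, and wherever $\eta\neq0$ one has $S=\pm2\pi w^2+O(1/L)$ on the upper and lower half-spheres respectively. The two half-spheres cover the support of $\eta$ with degrees $\pm1$, because this is true for $\hn_\infty$ and the degree is stable under uniformly small changes. As $\vec B\cdot d\vec S$ is the pull-back of the area element $d\Omega$ of the target,
\begin{equation}
\oint\eta S\vec B\cdot d\vec S=4\pi\!\int_{S^2}\!\eta w^2d\Omega
+O\Big(\frac1L\oint|\vec B|\,dS\Big).
\end{equation}
The last term is at most a constant times $(\oint B^2dS)^{1/2}$. It tends to zero along some sequence $L\to\infty$, since $B^2$ is integrable. We integrate (\ref{point}) over these balls and then let $\eta\to1$. With $\int w^2d\Omega=2\pi$ this gives
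\begin{equation}
E\ \ge\ 8\pi^2-\frac{8\pi^2}{3}+\int d^3x\,\Delta , \label{excess}
\end{equation}
which proves (\ref{main}).

For $\hn_\pm$ one has $h=c$ and $P=\sin^2\theta/R$. Hence $V=8\sin^2\theta/R^3$ and $\int d^3x\,V=4\pi^2/3$. Together with the magnetic energy $4\pi^2$ from (\ref{B2}), this shows that the bound is attained.

Conversely, suppose that $E=16\pi^2/3$. Then $\Delta=0$ everywhere. By (\ref{Delta}), $h=c$, and so $P=w^2-c^2\ge0$. Equality must also hold in (\ref{holder}). For $0<c^2<1$ this requires $c^2/(R^2X)=P^3/Y^3$, that is, $P=\sin^2\theta/R$. The two conditions fix two components of $\hn$,
\begin{equation}
\hn_3=1-2\rho^2/R,\qquad \hn\cdot\vec e_\rho=2\rho z/R ,
\end{equation}
and normalization gives $\hn\cdot\vec e_\varphi=\pm2\rho/R$. By continuity these relations hold on the whole complement of the $Z$-axis. That set is connected, so the sign is the same everywhere and $\hn=\hn_\pm$. This completes the proof.

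Being minima, the fields $\hn_\pm$ are stationary under all compactly supported variations. They therefore solve the full equation of motion
\begin{equation}
\hn\times\big[(\nabla\times\vec B)\cdot\nabla\big]\hn=(\pro V/\pro\hn)_\perp
\end{equation}
in the weak sense in the whole space, and pointwise off the axis. The helicity arises spontaneously: the model is reflection symmetric, but its two ground states have $Q_H=\pm\frac12$.

The model of \cite{ZPZ} behaves differently. Its potential is
\begin{equation}
U=\frac{k^2}{4}\sin^2\theta\Big(\frac1{1+Q}-\frac12\Big)^2,
\end{equation}
with $Q=\sin\theta\,{\rm Im}(e^{-i\varphi}u)$. The solution sought there has $f=0$, $Q>0$, and $Q\to1$ at infinity. {\it Every regular finite energy solution of this type is unstable.}

To see this, note that $\psi=2\sin^2\theta/(\sin^2\theta+Q^2)$ and $B^2=|\nabla\psi|^2/\rho^2$, and that the field equation is
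\begin{equation}
\nabla\cdot(\rho^{-2}\nabla\psi)=\pro_\psi U. \label{GS}
\end{equation}
Wherever $\psi>1$ one has $Q<1$ and $\pro_\psi U>0$, which excludes a local maximum of $\psi$. Since $\psi=0$ on the axis and $\psi\le1$ at infinity, $\psi\le1$ everywhere.

Now deform the field by $u\to e^{i\epsilon\chi}u$. Here $\chi=\chi(r/L)$ is a smooth cutoff equal to one for $r<L$ and to zero for $r>2L$. The deformation adds the azimuthal field $\epsilon\nabla\psi\times\nabla\chi$ and replaces $Q$ by $Q\cos\epsilon\chi$. Using $Q\pro_Q\psi=-\psi(2-\psi)$, one finds $\delta E=\frac12\epsilon^2K_L+O(\epsilon^4)$, where
\begin{equation}
K_L=\int d^3x\,\big[|\nabla\psi\times\nabla\chi|^2+\chi^2\psi(2-\psi)\pro_\psi U\big].
\end{equation}
We insert (\ref{GS}) and integrate by parts. There is no contribution from the axis, where $\psi=O(\rho^2)$. The terms containing $\nabla\chi$ are supported in $L<r<2L$. There they are bounded by a constant times $B^2+|\vec B|/L^2$, so their integrals tend to zero. Consequently
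\begin{equation}
\lim_{L\to\infty}K_L=-2\int d^3x\,(1-\psi)B^2<0 ,
\end{equation}
and the deformation lowers the energy for large $L$ and small $\epsilon$.

\section{Monopole-antimonopole solutions in a Poincar\'e invariant model}

The dependence on $\hx$ can be removed if the phase of the $CP^1$ doublet is made dynamical. We write the doublet in terms of a unit four-vector $q\in S^3$,
\begin{align}
\hn_1+i\hn_2&=2i(q_1+iq_2)(q_0-iq_3),\nn\\
\hn_3&=q_0^2+q_3^2-q_1^2-q_2^2 ,
\end{align}
and introduce the one-forms
\begin{equation}
\alpha_1=2(q_1dq_2-q_2dq_1),\quad \alpha_2=2(q_0dq_3-q_3dq_0).
\end{equation}
The dual potential is $C=\alpha_1+\alpha_2$. One has $H=dC$ and $C\wedge H=8\,dv$, where $dv$ is the volume form of $S^3$. For a positive integer $m$ we define
\begin{align}
{\cal L}&=-\frac14H_{\mu\nu}^2+\frac1{2a^2}\,\omega_\mu\omega^\mu,\nn\\
\omega&=2q_0^2\Big(\frac{\alpha_1}{m}+m\alpha_2\Big)-4m\,q_3\,dq_0 , \label{rel}
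\end{align}
with signature $(+,-,-,-)$. This Lagrangian is Poincar\'e invariant, is quadratic in time derivatives, and has non-negative energy.

The structure of (\ref{rel}) is borrowed from Ferreira and Zakrzewski \cite{FZ}, whose model corresponds to $\omega\propto C$. Their Bogomolny equation has no nontrivial smooth finite energy solutions in flat space. Ferreira and Shnir \cite{FS} obtained solitons of integer charge by adding an auxiliary field. The new feature of (\ref{rel}) is that $\omega$ vanishes along the equatorial sphere $\Sigma=\{q_0=0\}$, which makes long range fields possible.

We again set $a=1$. The static energy can be written as
\begin{equation}
E=\frac12\int d^3x\,(\vec B\mp\vec\omega)^2\pm\int q^*(\omega\wedge H), \label{bog}
\end{equation}
where $q^*$ denotes the pull-back to space. Consider the field
\begin{equation}
q=R^{-1/2}\,(1,\ \rho\cos m\varphi,\ \rho\sin m\varphi,\ z). \label{qsol}
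\end{equation}
It corresponds to $u=e^{im\varphi}(z+i)/\rho$. For $m=1$ it projects to $\hn_+$, and as a map to $S^3$ it coincides with the hedgehog which Faber found in a different model \cite{faber}. Substitution gives $\alpha_1=2m\rho^2d\varphi/R$, $\alpha_2=2dz/R$ and $q_3dq_0=-zr\,dr/R^2$. In cylindrical components,
\begin{equation}
\vec\omega=\vec B=\frac4{R^2}\big(mz\rho,\ \rho,\ m(1+z^2)\big), \label{bps}
\end{equation}
so the square in (\ref{bog}) vanishes. The half-sphere fluxes are $\pm4\pi m$. Restoring $a$, we have
\begin{equation}
Q_H=\frac m2,\qquad E=\frac{4\pi^2}{3a}(5m^2+1). \label{Em}
\end{equation}
For $m\ge2$ the field $q$ is only Lipschitz on the axis, but $\vec B$ and the energy density are analytic everywhere.

We call a field admissible if it is locally Lipschitz and $q(r\hx)$ converges to a limit $q_\infty(\hx)$ in the Lipschitz norm on the unit sphere. No particular limit and no symmetry are prescribed.

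\medskip
\noindent{\it For every admissible field of finite energy, $2Q_H$ is an integer and
\begin{equation}
E\ \ge\ \frac{8\pi^2}{3a}\Big(5m+\frac1m\Big)|Q_H| . \label{bound}
\end{equation}
The field (\ref{qsol}) attains this bound. If $2Q_H$ is odd, a flux of at least $4\pi$ leaves through the sphere at infinity, and an equal flux returns.}
\medskip

For the proof we need two properties of $\omega$, and both can be read off from (\ref{qsol}). That map covers the hemisphere $q_0>0$ exactly $m$ times, with $q^*dv=m\,d^3x/R^2$. The other hemisphere is obtained by $q\to-q$, which preserves $\omega$, $H$ and $dv$. It follows first that $\omega\wedge H$ has the same integral over each hemisphere,
\begin{equation}
I_m=\frac1m\int d^3x\,B^2=\frac{4\pi^2}{3}\Big(5m+\frac1m\Big).
\end{equation}
Secondly, (\ref{bps}) gives
\begin{equation}
\nabla\times\vec B=\frac4{R^3}\big(4\rho z,\ m\rho(R+4),\ 2R-4\rho^2\big),
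\end{equation}
so that $\vec B\cdot\nabla\times\vec B=16m(\rho^2+2+2z^2)/R^4$. This means that
\begin{equation}
\omega\wedge d\omega=16\,q_0^2\,(1+q_0^2+q_3^2)\,dv , \label{contact}
\end{equation}
which is nonzero outside $\Sigma$.

Now take any admissible field of finite energy. The angular part of $\vec\omega$ behaves as $q_\infty^*\omega/r$, so finiteness of the energy requires $q_\infty^*\omega=0$. Then also $q_\infty^*d\omega=0$. By (\ref{contact}), $\omega$ and $d\omega$ cannot both vanish on a two-plane at a point outside $\Sigma$. Hence, at almost every point, either $dq_\infty$ has rank at most one, or $q_\infty$ lies in $\Sigma$ and $dq_\infty$ is tangent to $\Sigma$. In both cases
\begin{equation}
q_\infty^*\gamma=0 \label{gamma}
\end{equation}
for every two-form $\gamma$ whose restriction to $\Sigma$ is zero.

The image of $q_\infty$ is compact and has zero volume. We can thus choose points $y_\pm$ outside it, one in each open hemisphere. Let $N_\pm$ be the degrees of $q$ over $y_\pm$ on a large ball. Let $\nu_\pm$ be three-forms of unit integral, supported in small neighborhoods of $y_\pm$.

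Suppose that a smooth three-form $\Lambda$ on $S^3$ has the same integral $I$ over each hemisphere. Then $\Lambda-I(\nu_++\nu_-)=d\gamma$ for some $\gamma$, and $\int_\Sigma\gamma=0$ by Stokes' theorem. The restriction of $\gamma$ to $\Sigma$ is therefore exact, and we can make it zero by subtracting an exact form from $\gamma$. Integrating over large balls and using (\ref{gamma}), we get
\begin{equation}
\int q^*\Lambda=I\,(N_++N_-).
\end{equation}
For $\Lambda=C\wedge H$ one has $I=8\pi^2$, which gives $Q_H=\frac12(N_++N_-)$. For $\Lambda=\omega\wedge H$ the integral equals $2I_mQ_H$. Then (\ref{bound}) follows from (\ref{bog}), and (\ref{Em}) shows that it is attained.

Finally, if $q_\infty$ omits a point of $\Sigma$, both points $y_\pm$ can be chosen near it, and then $N_+=N_-$. So for odd $2Q_H$ the map $q_\infty$ covers $\Sigma$. On $\Sigma$ one has $H=4q_3\,d\Omega$, and the area formula gives
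\begin{equation}
\int_{S^2}|q_\infty^*H|\ \ge\ \int_\Sigma|H|=8\pi .
\end{equation}
The net flux vanishes because $H$ is exact. This proves the last assertion.

Thus (\ref{qsol}) is an absolute minimum of the energy at its Hopf charge, and hence a solution of the field equations. For $m=1$ the bound reads $E\ge16\pi^2|Q_H|/a$. The monopole and antimonopole cannot annihilate within the admissible class, because their long range field is tied to the half-integer charge. Translations, rotations and boosts produce further exact solutions.

\section{Absence of solutions in Skyrme-Faddeev models and electroweak theory}

We now show why the direction dependence in (\ref{model}), or the phase in (\ref{rel}), cannot simply be dropped. Consider the energy density
\begin{equation}
W=\tfrac12B^2+\beta|\nabla\hn|^4+g_{ab}(\hn)\pro_i\hn^a\pro_i\hn^b+V(\hn),
\end{equation}
where $\beta\ge0$, and $g\ge0$ and $V\ge0$ are continuously differentiable. The case $\beta=0$ includes the pure $H_{\mu\nu}^2$ model of restricted QCD and the Skyrme-Faddeev models with potentials \cite{FN,adam,harland} suggested in \cite{ZPZ}.

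Let $\hn$ be a $C^2$ static solution of finite energy. Assume that $\hn(L\vec x)$ converges in $C^1$ on the shell $1\le r\le2$, as $L\to\infty$, to some map $\hn_\infty(\hx)$. Then $r^2\vec B\to\sigma(\hx)\hx$, where $\sigma$ is the Jacobian of $\hn_\infty$ and $\oint\sigma\,d\Omega=0$.

\medskip
\noindent{\it The flux density $\sigma$ vanishes identically if (a) $\beta=0$, or (b) $\hn_\infty$ covers the target sphere, or (c) $\hn_\infty$ is axially symmetric.}
\medskip

Finite energy requires the last two terms of $W$ to vanish on $\hn_\infty$. Hence $V=g=0$ on the open set $\hn_\infty(\{\sigma\ne0\})$ and on its closure. In directions where $\hn_\infty$ lies in the interior of this closure, only the quartic terms act at large $r$. Their conserved stress tensor is
\begin{align}
T_{ij}={}&\big(\tfrac12B^2-\beta|\nabla\hn|^4\big)\delta_{ij}-B_iB_j\nn\\
&+4\beta|\nabla\hn|^2\,\pro_i\hn\cdot\pro_j\hn .
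\end{align}
The limit of $r^4T_{ij}$ has no mixed radial-angular components. Its angular part is therefore divergence free on the unit sphere, in the sense of distributions. In an orthonormal frame, with $e=\pro_A\hn_\infty\cdot\pro_A\hn_\infty$, this part is
\begin{equation}
\tau_{AB}=\big(\tfrac12\sigma^2-\beta e^2\big)\delta_{AB}
+4\beta e\,\pro_A\hn_\infty\cdot\pro_B\hn_\infty .
\end{equation}

In case (a), $\sigma^2$ is locally constant wherever $\sigma\ne0$; compare the radial flows of an ideal fluid \cite{shv}. Being continuous, $\sigma$ is then constant on the sphere. Since its integral vanishes, $\sigma=0$.

In case (b), Sard's theorem shows that $V=g=0$ on the whole target, and Derrick's argument \cite{derrick} applies. One has $T_{ii}=W$, so $\int_{r<L}W\,d^3x=\oint x_iT_{ij}dS_j=O(1/L)$. Hence $W=0$ and $\sigma=0$.

In case (c) we may assume that $\beta>0$, that $\hn_\infty$ is not onto, and that its azimuthal winding number is nonzero. Then both poles go to the same pole of the target, say $\Theta=0$, and the image is a cap $\Theta\le\Theta_*<\pi$. Suppose that $\Theta_*>0$. By Sard's theorem, $V=g=0$ on the cap. Let $\theta_*$ be the smallest angle at which $\Theta=\Theta_*$. Reflecting $z$ if necessary, we may take $\theta_*\le\pi/2$. For $0<\theta<\theta_*$ the conservation law reads
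\begin{align}
(\sin^2\theta\,\tau_{\theta\varphi})'&=0,\nn\\
(\sin^2\theta\,\tau_{\theta\theta})'&=\sin\theta\cos\theta\,(\sigma^2+2\beta e^2).
\end{align}
Integration from $\theta=0$ gives $\tau_{\theta\varphi}=0$ and $\tau_{\theta\theta}\ge0$ at $\theta_*$. At this point $\Theta'=0$ and $\pro_\varphi\hn_\infty\ne0$, so $\tau_{\theta\varphi}=0$ forces $\pro_\theta\hn_\infty=0$. But then $\tau_{\theta\theta}=-\beta e^2<0$, a contradiction. Thus $\Theta_*=0$ and $\sigma=0$.

A related obstruction exists in the Weinberg-Salam model. Let $\vec F_{\mu\nu}$ and $G_{\mu\nu}$ be the $SU(2)$ and hypercharge field strengths, and let $\phi$ be the Higgs doublet. Consider a smooth static solution of finite energy with $|\phi|$ bounded away from zero outside a ball. Put $\hat s=\phi^\dagger\vec\sigma\phi/|\phi|^2$, where $\vec\sigma$ are the Pauli matrices, and
\begin{equation}
{\cal F}_{\mu\nu}=\cos\theta_W\,G_{\mu\nu}-\sin\theta_W\,\hat s\cdot\vec F_{\mu\nu}.
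\end{equation}
The Higgs currents cancel in the divergence of this tensor, because $\phi^\dagger(\hat s\cdot\vec\sigma)=\phi^\dagger$ and $\tan\theta_W=g'/g$. What remains is
\begin{equation}
\pro^\mu{\cal F}_{\mu\nu}=-\sin\theta_W\,D^\mu\hat s\cdot\vec F_{\mu\nu}.
\end{equation}
The Bianchi identities give the same relation for the dual tensors. Both factors on the right are square integrable outside the ball. Hence the magnetic part $\vec{\cal B}$ of ${\cal F}_{\mu\nu}$ has integrable curl and divergence there.

Suppose that $r^2\vec{\cal B}(r\hx)$ has a uniform limit, and let $\vec{\cal B}_L(\vec x)=L^2\vec{\cal B}(L\vec x)$. For any $\epsilon>0$,
\begin{equation}
\int_{r>\epsilon}|\nabla\times\vec{\cal B}_L|\,d^3x
=\int_{r>\epsilon L}|\nabla\times\vec{\cal B}|\,d^3x\to0,
\end{equation}
and likewise for the divergence. The limit of $\vec{\cal B}_L$ is thus the gradient of a harmonic function homogeneous of degree $-1$, that is, a Coulomb field. The fluxes through the two half-spheres are equal, so they cannot be opposite and nonzero. Isotropy of the asymptotic flux was found in \cite{PZZ} within an axially symmetric ansatz, whereas no symmetry is assumed here. The argument does not exclude the screened solutions proposed in \cite{PZZ,BPZZ}.

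To summarize, the helical monopole-antimonopole pair without localized charges is an exact solution, given by $u=(z\pm ia)/(x-iy)$. In the pure $CP^1$ model (\ref{model}) these two fields are the only ground states. In the relativistic model (\ref{rel}) the pair saturates a topological bound, and every charge $Q_H=m/2$ is realized for a suitable coupling. In the Skyrme-Faddeev models with a potential and in the electroweak theory, its long range field is impossible under the stated asymptotic assumptions. Whether a term like $\omega_\mu\omega^\mu$ is generated in the infrared limit of QCD remains an open question.

\begin{thebibliography}{99}
\bibitem{dual} Y. Nambu, Phys. Rev. D {\bf 10}, 4262 (1974); S. Mandelstam, Phys. Rep. {\bf 23}, 245 (1976).
\bibitem{cho} Y. M. Cho, Phys. Rev. D {\bf 21}, 1080 (1980); Y. S. Duan and M. L. Ge, Sci. Sinica {\bf 11}, 1072 (1979).
\bibitem{ZPZ} L. P. Zou, D. G. Pak and P. M. Zhang, arXiv:1308.5828.
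\bibitem{PZZ} D. G. Pak, P. M. Zhang and L. P. Zou, Int. J. Mod. Phys. A {\bf 30}, 1550164 (2015), arXiv:1311.7567.
\bibitem{BPZZ} A. S. Bakry, D. G. Pak, P. M. Zhang and L. P. Zou, arXiv:1409.8015.
\bibitem{adam} C. Adam, J. S\'anchez-Guill\'en, T. Roma\'nczukiewicz and A. Wereszczy\'nski, arXiv:0911.3673.
\bibitem{GLZ} A. Guerra, X. Lamy and K. Zemas, Commun. Math. Phys. {\bf 407}, 171 (2026); G. Wang and M. Zhang, arXiv:2607.23827.
\bibitem{harland} D. Harland, arXiv:1311.2403.
\bibitem{FS} L. A. Ferreira and Ya. Shnir, arXiv:1704.04807.
\bibitem{faber} M. Faber, Few-Body Syst. {\bf 30}, 149 (2001), hep-th/9910221.
\bibitem{half} \'A. Luk\'acs, arXiv:1603.01305.
\bibitem{OT} V. Ovsienko and S. Tabachnikov, Bull. London Math. Soc. {\bf 45}, 625 (2013).
\bibitem{HL} R. Harvey and H. B. Lawson, Acta Math. {\bf 148}, 47 (1982).
\bibitem{cal} G. Di Fratta, C. B. Muratov, T. M. Simon and V. V. Slastikov, arXiv:2611.02141; X. Li, arXiv:2611.35580.
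\bibitem{FZ} L. A. Ferreira and W. J. Zakrzewski, JHEP {\bf 09}, 097 (2013), arXiv:1307.5856.
\bibitem{FN} L. Faddeev and A. J. Niemi, Phys. Rev. Lett. {\bf 82}, 1624 (1999); D. Foster, Phys. Rev. D {\bf 83}, 085026 (2011).
\bibitem{shv} R. Shvydkoy, arXiv:1510.03378.
\bibitem{derrick} G. H. Derrick, J. Math. Phys. {\bf 5}, 1252 (1964).
\end{thebibliography}

\end{document}
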